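\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dd}{\mathsf d}
\newcommand{\tp}{t_{\mathrm{pair}}}
\newcommand{\tf}{t_{\mathrm{fr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}\ }

\title[Cutoff for the mean-field KMP process]{Cutoff and limit profiles for the mean-field KMP process: a freezing transition in the number of particles}
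\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Kipnis--Marchioro--Presutti process on the complete graph, $m$ indistinguishable particles occupy $n$ sites, and random pairs of sites reshuffle their particles uniformly. We prove worst-case total variation cutoff, with a bounded window, whenever $m$ and $n$ tend to infinity. No relation between $m$ and $n$ is assumed.

The mixing time and the limit profile change at $m=n^{1/2}$ and at $m=n^{3/(4\sqrt2)+o(1)}$. Below the second threshold, mixing is decided by the number of doubly occupied sites, and the profile is given by an explicit Poisson or Gaussian mixture. Above it, mixing is decided by the largest pieces of a fragmentation. A $\log\log n$ correction then appears, and the profile is governed by a derivative martingale.
\end{abstract}

\maketitle

\section{Introduction and main results}

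\subsection{The KMP process on the complete graph: the mixing time}
Kipnis, Marchioro and Presutti~\cite{KMP} introduced the following particle system as the dual of their model of heat conduction. In econophysics it is known as the uniform reshuffling model~\cite{LR}.

Place $m$ indistinguishable particles on $n$ sites, and let $\eta_i$ be the number at site $i$. Each unordered pair of sites carries a Poisson clock of rate $1/(n-1)$. When the clock of $\{i,l\}$ rings, $(\eta_i,\eta_l)$ is replaced by a uniformly chosen pair of nonnegative integers with the same sum. Each site is thus updated at rate one. This is the \emph{KMP process}. It is reversible for the uniform measure $\pi$ on configurations. Set
\[
 \dd(t,\eta):=\TV\bigl(P_t(\eta,\cdot),\pi\bigr),\qquad
 \dd(t):=\max_\eta\dd(t,\eta),\qquad
 t_{\mathrm{mix}}(\eps):=\inf\{t:\dd(t)\le\eps\}.
\]

As $m\to\infty$ with $n$ fixed, the rescaled process becomes the Gibbs sampler on the simplex. Smith~\cite{Smith} proved that this chain mixes in time of order $\log n$, as conjectured in \cite[Section~13.1.4]{AF}. Caputo, Quattropani and Sau~\cite{CQS} proved that it has cutoff in Wasserstein distance at time $2\log n$, and posed total variation cutoff as an open problem. For finite $m$, Pymar and Rivera~\cite{PR} bounded the mixing time on general graphs in terms of meeting times. Cutoff is known for related chains in low-dimensional geometries \cite{CLL,QS}, where the slowest mode of a single particle sets the mixing time. On the complete graph we know of no earlier total variation cutoff result for the KMP process, in any range of $m$.

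We determine the mixing time for all $m\to\infty$. Put
\[
 k:=m\wedge n,\qquad \ell:=\frac{\log n}{\log(1+n/m)},\qquad
 T(R):=(3+2\sqrt2)\log R-\tfrac32(1+\sqrt2)\log\log R .
\]
The number $\ell$ is the approximate size of the largest pile under $\pi$. Define
\[
 \tp:=3\log\bigl(k\,(k\wedge\sqrt n)\bigr),\qquad \tf:=T(m/\ell),\qquad t_*:=\tp\vee\tf .
\]

\begin{theorem}[Cutoff]\label{thm:cutoff}
Let $n\to\infty$ and $m=m_n\to\infty$. For every $\eps\in(0,1)$,
\[
 t_{\mathrm{mix}}(\eps)=t_*+O(1).
\]
In particular, if $\log m/\log n\to a\in(0,\infty]$, then with $a_*:=3/(4\sqrt2)\approx0.5303$,
\[
 \frac{t_{\mathrm{mix}}(\eps)}{\log n}\longrightarrow
 \begin{cases}
 6a,& a\le\frac12,\\
 3a+\frac32,&\frac12\le a\le a_*,\\
 (3+2\sqrt2)(a\wedge1),& a\ge a_*.
 \end{cases}
\]
\end{theorem}

\begin{remark}[Closest earlier work]
Our starting point is Ma's analysis~\cite{Ma} of the last times at which $q$ labels share a block of a homogeneous fragmentation, which refines a transition found by Joseph~\cite{Joseph}. Ma conditions on the fragment masses. He uses Poisson approximation when $q$ is below the freezing threshold of the associated branching random walk, and Poisson sampling of the extremal fragments when $q$ is above it. We apply this dichotomy to a chain in which blocks also merge.

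For Kac's walk on the sphere, started from a coordinate vector, Jain and Mizgerd~\cite{JM} proved cutoff at a time given by the speed of a branching random walk. The constant $3+2\sqrt2$ is the counterpart of theirs. See \cite{Chen} for other connections between Kac's walk and the KMP process.
\end{remark}

\subsection{Limit profiles: main results}
Consider the \emph{uniform fragmentation}. It starts from one piece of mass $1$, and each piece splits in two, at rate one, in a uniform proportion. Let $F_1(t)\ge F_2(t)\ge\cdots$ be its masses and $S_\theta(t):=\sum_iF_i(t)^\theta$. Then $\E S_\theta(t)=e^{-\kappa(\theta)t}$ with $\kappa(\theta)=(\theta-1)/(\theta+1)$. The ratio $\kappa(\theta)/\theta$ is maximal at $\theta_*$, where
\[
 \theta_*=1+\sqrt2,\qquad \kappa_*:=\kappa(\theta_*)=\sqrt2-1,\qquad v_*:=\kappa_*/\theta_*=3-2\sqrt2 .
\]
Three limits appear in the profiles; they are described in Lemma~\ref{lem:frag}. The first is $W=\lim e^{t/3}S_2(t)$, whose reciprocal is chi-squared with three degrees of freedom. The others are the limit $Z>0$ of the derivative martingale and the limits $\zeta_1\ge\zeta_2\ge\cdots$ of the rescaled largest masses.

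Given $(\zeta_i)$, take independent Poisson variables with means $e^{-v_*s}\zeta_i$. Let $N_q(s)$ be the number of them equal to $q$, and $N_{>q}(s)$ the number exceeding $q$. When $\Lambda$ is random, $\Poi(\Lambda)$ denotes a mixed Poisson variable. We apply $\TV$ to random variables as well as to their laws.

\begin{theorem}[Limit profiles]\label{thm:profile}
Let $n,m\to\infty$, put $\rho:=m/n$, and fix $s\in\mathbb R$. The following limits hold for $\dd(t)$, and also for the process started with all particles on one site.
\begin{enumerate}[(i)]
\item If $m^2/n\to c\in[0,\infty)$, then
\[
 \dd(6\log m+s)\to\TV\bigl(\Poi(c+\tfrac12e^{-s/3}W),\Poi(c)\bigr).
\]
For $c=0$ the limit equals $1-(1+e^{-s/6})\exp(-e^{-s/6})$.
\item If $m^2/n\to\infty$ and $\tp-\tf\to\infty$, then
\[
 \dd(\tp+s)\to\TV\bigl(\mathcal N+\tfrac12e^{-s/3}W,\ \mathcal N\bigr),
\]
where $\mathcal N$ is standard normal and independent of $W$.
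\item If $\tf-\tp\to\infty$, and $n\rho^{q-1}\to\infty$, $n\rho^q\to c\in[0,\infty)$ for an integer $q\ge3$, then
\[
 \dd(T(m)+s)\to\Psi_{q,c}(s):=\TV\Bigl(\bigl(\Poi(c)+N_q(s),N_{>q}(s)\bigr),\bigl(\Poi(c),0\bigr)\Bigr),
\]
where $\Poi(c)$ is independent of the other variables. For $c=0$ the limit equals $1-\E\exp(-C_qZe^{-\kappa_*s})$, with a constant $C_q\in(0,\infty)$.
\item If $\ell\to\infty$, that is, if $m\ge n^{1-o(1)}$, then for a constant $C_\infty\in(0,\infty)$,
\[
 \dd(\tf+s)\to\Psi_\infty(s):=1-\E\exp(-C_\infty Ze^{-\kappa_*s}).
\]
\end{enumerate}
\end{theorem}

Up to subsequences, the only case left out is $\tp-\tf=O(1)$, which fixes $m$ up to a bounded factor. There Theorem~\ref{thm:cutoff} gives the location and the window, but we do not identify the profile.

Since $m$ may grow arbitrarily fast, we also obtain an answer to the question in \cite{CQS} for uniform redistribution.

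\begin{corollary}\label{cor:simplex}
For the Gibbs sampler on the simplex, the worst-case total variation distance at time $T(n/\log n)+s$ converges to $\Psi_\infty(s)$.
\end{corollary}

\subsection{Where do the transitions come from? Heuristics and plan of the proof}
The discussion in this subsection is informal. Given the proportions used in the updates, the particles move independently. From a single pile, each has a law $X_t$, which resembles an equilibrium vector with the masses $F_i(t)$ added at random sites. The excess number of $q$-tuples of particles sharing a site is then about $m^qS_q(t)/q!$.

\smallskip\noindent\textbf{Pairs.}
Since $2<\theta_*$, the sum $S_2(t)$ has the order of its mean, and there are about $\frac12m^2e^{-t/3}W$ excess pairs. At equilibrium the number of pairs has mean and variance about $m^2/n$. The excess stops being visible when it falls to $1\vee(m/\sqrt n)$, which happens at time $\tp$.

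\smallskip\noindent\textbf{Larger piles.}
Every $q\ge3$ exceeds $\theta_*$, so $S_q(t)$ is frozen: it is carried by the few largest masses. These are visible as long as they collect more than $\ell$ particles. This ends when $F_1(t)$ is of order $\ell/m$, at time $\tf$.

\smallskip
The main work is to show that nothing else is visible, from any initial configuration. Proposition~\ref{prop:approx} compares $X_t$ with the fragmentation up to the mixing time, when the pieces far outnumber the sites. Section~\ref{sec:pairs} treats pairs by conditional Poisson approximation. Section~\ref{sec:frozen} Poissonizes the number of particles, which makes the piles conditionally independent and geometric, and then shows that all but the largest piles are in equilibrium.

\section{Preliminaries}
We state here the tools used in both regimes. Their proofs are in Appendix~\ref{sec:app}.

Throughout, $m\to\infty$, the initial configuration $\eta$ and the time $t$ may depend on $n$, and
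\begin{equation}\label{eq:standing}
 t_*-O(1)\le t\le7\log k .
\end{equation}
We write $x:=\eta/m$, $R:=m/\ell$ and $\sigma:=e^{-t/3}$. For large $n$ we have $1\le k/R\le\log_2n$, and $\log R\sim\log k$. Hence $t_*\le6\log k$, and eventually
\begin{equation}\label{eq:sigma}
 t\ge5.825\log k,\qquad \sigma\le k^{-1.9}.
\end{equation}
Products of vectors are taken coordinatewise, $u:=(1/n,\dots,1/n)$, and w.h.p.\ means with probability tending to one.

\subsection{The paintbox and the hidden temperatures}
Attach an independent uniform variable $U$ to each ring. At a ring of $\{i,l\}$, send each particle on these two sites to $i$ with probability $U$, and to $l$ otherwise. This realizes the KMP process. Let $M_s$ be the composition, up to time $s$, of the linear maps
\[
 (y_i,y_l)\mapsto\bigl(U(y_i+y_l),(1-U)(y_i+y_l)\bigr).
\]
Given $M_t$, the particles are independent, and a particle started at $j$ has law $p^j:=M_te_j$. The process $X_s:=M_sx$ is the Gibbs sampler on the simplex. Let $\Gamma_0$ be an independent uniform point of the simplex, and put
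\[
 \Gamma_s:=M_s\Gamma_0,\qquad Y_s:=X_s-\Gamma_s .
\]
We omit the time index when it equals $t$. The vector $\Gamma$ is uniform, and the multinomial vector $\Mult(m,\Gamma)$ has law $\pi$.

If $\sum_iy_i=0$, the generator applied to $\|y\|_2^2$ gives
\[
 \frac1{n-1}\sum_{i<l}\Bigl[\tfrac23(y_i+y_l)^2-y_i^2-y_l^2\Bigr]=-g_n\|y\|_2^2,\qquad g_n:=\frac13+\frac2{3(n-1)} .
\]
Therefore
\begin{equation}\label{eq:l2}
 e^{g_ns}\|Y_s\|_2^2\ \text{ is a martingale},\qquad \E\|p^j-\Gamma\|_2^2\le2\sigma .
\end{equation}

The independence in the next lemma is the hidden temperature representation of De~Masi, Ferrari and Gabrielli~\cite{DFG}.

\begin{lemma}\label{lem:hidden}
There are random probability vectors $h^1,\dots,h^n$, generating a $\sigma$-field $\mathcal H$, and a vector $\gamma$ of i.i.d.\ standard exponential variables independent of $\mathcal H$, such that
\[
 \Gamma=\frac{\gamma}{\|\gamma\|_1},\qquad p^j=\frac{nh^j\Gamma}{L_j},\qquad\text{where } L_j:=n\langle h^j,\Gamma\rangle .
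\]
Moreover, $\E(L_j-1)^2\le\E\|h^j-u\|_2^2\le16\sigma$.
\end{lemma}

Put $h:=\sum_jx_jh^j$. By convexity, $\E\|h-u\|_2^2\le16\sigma$. Since $x$ has at most $k$ nonzero entries, \eqref{eq:sigma} gives
\begin{equation}\label{eq:L}
 \max_{j:x_j>0}|L_j-1|=O_\P(k^{-0.45}),\qquad X_i=nh_i\Gamma_i\bigl(1+O_\P(k^{-0.45})\bigr)\ \text{ uniformly in }i .
\end{equation}

\subsection{The fragmentation and its largest masses}
Let $F^x(s)$ be the uniform fragmentation started from the masses $x_1,\dots,x_n$, and let $S^x_\theta(s)$ be its power sums. For $\theta\ge1$, the process $e^{\kappa(\theta)s}S^x_\theta(s)$ is a nonnegative martingale with mean at most one. Let $W_x$ be its limit for $\theta=2$.

\begin{lemma}\label{lem:frag}
\begin{enumerate}[(i)]
\item $\E e^{-y^2W/2}=(1+y)e^{-y}$ for $y\ge0$, and $e^{s/3}S_2(s)\to W$ in $L^1$.
\item One can couple $F^x$ and $F$ so that, at all times, the pieces of $F^x$ are obtained by subdividing those of $F$. In particular $F^x_1\le F_1$, $W_x\le W$, and $S^x_\theta\le S_\theta$ for $\theta\ge1$.
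\item \textup{\cite[Lemmas 2.3(v), 4.1 and 4.2]{Ma}.} Put $a(s):=e^{v_*s}(v_*s)^{3/(2\theta_*)}$. As $s\to\infty$,
\[
 a(s)F_1(s)\xrightarrow{\mathrm{law}}\zeta_1,\qquad
 \sum_ig\bigl(a(s)F_i(s)\bigr)\xrightarrow{\mathrm{law}}\sum_ig(\zeta_i)<\infty
\]
for every continuous $g\ge0$ that is $O(y^\theta)$ at zero for some $\theta>\theta_*$. For $y>0$ and $q\ge3$,
\[
 \P(y\zeta_1\le1)=\E e^{-C_\infty Zy^{\theta_*}},\qquad
 \E\prod_i\P\bigl(\Poi(y\zeta_i)<q\mid\zeta_i\bigr)=\E e^{-C_qZy^{\theta_*}} .
\]
\end{enumerate}
\end{lemma}

Part (iii) rests on the theorems of A\"id\'ekon~\cite{Aidekon} and Madaule~\cite{Madaule}. It applies because uniform splitting is conservative and nonlattice. Note that $a(T(R)+s)\sim Re^{v_*s}$ for fixed $s$. Thus (ii) and (iii) give, for every $\theta>\theta_*$,
\begin{equation}\label{eq:tight}
 R\|F^x(t)\|_\theta=O_\P(1),\qquad\text{and}\quad R\|F^x(t)\|_\theta=o_\P(1)\ \text{ if }t-\tf\to\infty .
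\end{equation}

For two finite sequences, let $\dist_3$ be the least $\ell^3$ distance between them after padding with zeros and rearranging.

\begin{proposition}\label{prop:approx}
One can couple $F^x$ with the dynamics so that
\[
 k\,\dist_3\bigl(Y,F^x(t)\bigr)\xrightarrow{\P}0,\qquad \sigma^{-1}\|Y\|_2^2-W_x\xrightarrow{\P}0 .
\]
\end{proposition}

\subsection{Symmetrization and comparison of product measures}
For a configuration $\xi$, let $\xi^\downarrow$ be its decreasing rearrangement. Let $\eta_t$ be the configuration at time $t$, and let $\eta_{\mathrm{eq}}$ have law $\pi$.

\begin{lemma}\label{lem:sym}
$\dd(t,\eta)=\TV(\eta_t^\downarrow,\eta_{\mathrm{eq}}^\downarrow)+o(1)$.
\end{lemma}

The last lemma is a variant of the bounds of Han and Niles-Weed~\cite{HNW} for permutation mixtures, which concern the case $\beta=0$. The proof through permanents follows theirs.

\begin{lemma}\label{lem:perm}
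Let $P$ and $P_i=(1+f_i)P$, $1\le i\le N$, be probability measures. Let $Q$ be the law of independent samples from $P_1,\dots,P_N$ listed in uniformly random order. With norms in $L^2(P)$, put
\[
 \tau:=\frac1N\sum_i\|f_i\|^2,\qquad\beta:=\frac1N\Bigl\|\sum_if_i\Bigr\|^2 .
\]
If $\tau<1$, then $1+\chi^2(Q\,|\,P^{\otimes N})\le(1-\tau)^{-1}e^{\beta/(1-\tau)}$. In particular, $\TV(Q,P^{\otimes N})\to0$ if $\tau+\beta\to0$.
\end{lemma}

\section{Pair counts below the freezing threshold}\label{sec:pairs}
In this section we prove parts (i) and (ii) of Theorem~\ref{thm:profile}. In both, $\tp-\tf\to\infty$. This forces $m\le n^{0.54}$ for large $n$, so $k=m$ and $\ell$ is bounded. Put $\mu:=m^2/n$.

\begin{proposition}\label{prop:pairs}
If $\tp-\tf\to\infty$ and $t=\tp+O(1)$, then
\[
 \dd(t,\eta)=\TV\bigl(\Poi(\mu+\tfrac12m^2\sigma W_x),\Poi(\mu)\bigr)+o(1).
\]
\end{proposition}

\begin{proof}
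\step1 We have $\E\|\Gamma\|_3^3\le6n^{-2}$. With Proposition~\ref{prop:approx} and \eqref{eq:tight}, this gives $m^3\|X\|_3^3=o_\P(1)$. Hence w.h.p.\ no site holds three particles. On that event $\eta_t^\downarrow$ is determined by the number $N$ of pairs of particles sharing a site.

Condition on $M_t$, and let $p_1,\dots,p_m$ be the laws of the particles, so that $\sum_ap_a=mX$. Let $I_{ab}$ indicate that particles $a$ and $b$ share a site. It is independent of the family of indicators involving neither $a$ nor $b$. By \cite[Theorem~1]{AGG}, the distance between $N$ and a Poisson variable of the same mean is at most $b_1+b_2$. Here $b_1$ is the sum of $\E I_{ab}\,\E I_{a'b'}$ over intersecting pairs, and $b_2$ is the sum of $\E I_{ab}I_{a'b'}$ over distinct intersecting pairs. By Jensen's inequality,
\[
 b_1\le\sum_a\langle p_a,mX\rangle^2\le m^3\|X\|_3^3,\qquad\text{and also}\quad b_2\le m^3\|X\|_3^3 .
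\]
So $\TV(N,\Poi(\Lambda))\to0$, where $\Lambda:=\frac12m^2\|X\|_2^2-\frac12\sum_a\|p_a\|_2^2$.

\step2 We claim that
\begin{equation}\label{eq:Lambda}
 \Lambda=\mu+\tfrac12m^2\sigma W_x+o_\P(1\vee\sqrt\mu).
\end{equation}
By \eqref{eq:l2}, the second term of $\Lambda$ has mean $O(m\sigma+m/n)=o(1)$. In the first term, expand $X=\Gamma+Y$. The central limit theorem gives $\frac12m^2\|\Gamma\|_2^2=\mu+O_\P(\mu n^{-1/2})$. Since $m^2\sigma=O(1\vee\sqrt\mu)$, Proposition~\ref{prop:approx} handles $m^2\|Y\|_2^2$.

For the cross term put $V_i:=\Gamma_i(\Gamma_i-\|\Gamma\|_2^2)$. These variables are exchangeable and independent of $\mathcal H$. They sum to zero, and $\E V_1^2=O(n^{-4})$. By Lemma~\ref{lem:hidden},
\[
 \langle\Gamma,p^j-\Gamma\rangle=\frac n{L_j}\langle h^j-u,V\rangle,\qquad \E\langle h^j-u,V\rangle^2=O(\sigma n^{-4}).
\]
Using \eqref{eq:L}, we get $m^2\langle\Gamma,Y\rangle=O_\P(\mu\sqrt\sigma)=o_\P(\sqrt\mu)$. This proves \eqref{eq:Lambda}.

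\step3 Since $\TV(\Poi(a),\Poi(b))\le|a-b|\wedge|\sqrt a-\sqrt b|$, the error in \eqref{eq:Lambda} can be dropped. The same argument with every $p_a$ equal to $\Gamma$ shows that under $\pi$ there is w.h.p.\ no triple, and $\TV(N,\Poi(\mu))\to0$. Lemma~\ref{lem:sym} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}, parts (i) and (ii)]
For a random $A\ge0$, the likelihood ratio of $\Poi(\mu+A)$ to $\Poi(\mu)$ is nondecreasing. Hence
\[
 \TV\bigl(\Poi(\mu+A),\Poi(\mu)\bigr)=\sup_j\bigl[\P(\Poi(\mu+A)\ge j)-\P(\Poi(\mu)\ge j)\bigr].
\]
The right side increases with $A$ in the stochastic order. By Lemma~\ref{lem:frag}(ii), the expression in Proposition~\ref{prop:pairs} is therefore largest for a single pile.

In case (i), $m^2\sigma=e^{-s/3}$ and $\mu\to c$. The formula for $c=0$ follows from Lemma~\ref{lem:frag}(i). In case (ii), $m^2\sigma=e^{-s/3}\sqrt\mu$. By the central limit theorem the supremum tends to $\sup_z[\P(\mathcal N+\frac12e^{-s/3}W\ge z)-\P(\mathcal N\ge z)]$. This is the stated distance, again because the likelihood ratio is monotone.
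\end{proof}

\section{Extremal piles above the freezing threshold}\label{sec:frozen}
Throughout this section $m\ge n^{0.52}$. We prove the following statement, which contains parts (iii) and (iv) of Theorem~\ref{thm:profile}, and then deduce Theorem~\ref{thm:cutoff} and Corollary~\ref{cor:simplex}.

\begin{proposition}\label{prop:frozen}
Let $s\in(-\infty,\infty]$. Assume \eqref{eq:standing} and one of the following:
\begin{enumerate}[(A)]
\item $n\rho^{q-1}\to\infty$ and $n\rho^q\to c<\infty$ for an integer $q\ge3$, and $t-T(m)\to s$;
\item $\ell\to\infty$ and $t-\tf\to s$.
\end{enumerate}
Let $\Psi$ be $\Psi_{q,c}$ or $\Psi_\infty$ respectively, with $\Psi(\infty):=0$. Then $\liminf\dd(t,me_1)\ge\Psi(s)$. If also $t-\tp\to\infty$, then $\limsup\dd(t)\le\Psi(s)$.
\end{proposition}

\subsection{Hidden temperatures at the extremal scale}

\begin{lemma}\label{lem:h}
We have
\[
 k\,\dist_3\bigl((h-u)\gamma,F^x(t)\bigr)=o_\P(1),\qquad R\|h-u\|_3=O_\P(1),\qquad k\max_i(u_i-h_i)=o_\P(1).
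\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:approx} and \eqref{eq:tight}, $k\|Y\|_3=O_\P(\log n)$. Also $k\|\Gamma\|_3=O_\P(k^{1/3})$. Hence \eqref{eq:L} gives $k\|X-nh\Gamma\|_3=o_\P(1)$. Now $(h-u)\gamma=G(nh\Gamma-\Gamma)$, where
\[
 G:=\|\gamma\|_1/n=1+O_\P(n^{-1/2}).
\]
The first claim follows from Proposition~\ref{prop:approx}.

By the Paley--Zygmund inequality, given $\mathcal H$, the event $\|(h-u)\gamma\|_3\ge\|h-u\|_3$ has probability bounded below by an absolute constant. The second claim thus follows from the first and \eqref{eq:tight}.

Finally, let $i_0$ minimize $h_i$. This index is $\mathcal H$-measurable, so $\gamma_{i_0}$ is a standard exponential variable. As $F^x$ is nonnegative, the first claim gives $k(u_{i_0}-h_{i_0})\gamma_{i_0}=o_\P(1)$.
\end{proof}

\subsection{Reduction to independent geometric piles}
For $r>0$ let $\xi^r_i$, $1\le i\le n$, be conditionally independent Poisson variables with means $rh_i\gamma_i$. Given $\mathcal H$ alone, they are independent and geometric with means $rh_i$. We write
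\[
 P_\lambda(j):=\lambda^j(1+\lambda)^{-j-1},\qquad j\ge0,
\]
for the geometric law of mean $\lambda$. Let $\mathsf D(r)$ be the total variation distance between $(\xi^r)^\downarrow$ and the rearrangement of a sample from $P_{r/n}^{\otimes n}$.

\begin{lemma}\label{lem:reduce}
With $m_\pm:=m(1\pm k^{-1/3})$, we have
\[
 \mathsf D(m_-)-o(1)\le\dd(t,\eta)\le\mathsf D(m_+)+o(1).
\]
\end{lemma}

\begin{proof}
\step1 Let $\tilde\xi^r$ have conditionally independent Poisson coordinates with means $rGX_i$. It suffices to prove
\begin{equation}\label{eq:two}
 \TV\bigl(\eta_t^\downarrow,\Mult(m,X)^\downarrow\bigr)\to0,\qquad \TV(\xi^r,\tilde\xi^r)\to0\quad\text{for }r=m_\pm .
\end{equation}
Indeed, put $\Delta_j:=\TV(\Mult(j,X)^\downarrow,\Mult(j,\Gamma)^\downarrow)$. Removing a uniformly chosen particle shows that $\Delta_j$ is nondecreasing in $j$. The variable $G$ is independent of $(\mathcal H,\Gamma)$, hence of $(X,\Gamma)$. So $\tilde\xi^r$ is $\Mult(N_r,X)$ with an independent $N_r\sim\Poi(rG)$, and $P_{r/n}^{\otimes n}$ is the law of $\Mult(N_r,\Gamma)$. By \eqref{eq:two} and Lemma~\ref{lem:sym},
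\[
 \mathsf D(m_\pm)=\E\Delta_{N_{m_\pm}}+o(1),\qquad \dd(t,\eta)=\Delta_m+o(1).
\]
Chebyshev's inequality gives $N_{m_-}\le m\le N_{m_+}$ w.h.p., and the lemma follows.

\step2 We prove \eqref{eq:two} for $m\le n^{1.4}$. By \eqref{eq:standing} and \eqref{eq:sigma}, $m\sigma=O(n^{-1/2})$.

The vector $\tilde\xi^r$ is a sum over $j$ of independent Poisson vectors with means $rGx_jp^j$, and $\xi^r$ is such a sum with means $rGx_jL_jp^j$. The Hellinger bound for Poisson vectors gives
\[
 \TV(\xi^r,\tilde\xi^r)^2\le\E\Bigl[rG\sum_jx_j(1-\sqrt{L_j})^2\Bigr]\le16r\sigma\to0 .
\]

For the first limit, let $\mu=m^2/n$ and $\eps:=\mu^{-2/5}$. Then $\eps\to0$, $\eps n\to\infty$ and $n\sigma=O(\mu^{-1/2})=o(\eps)$. The number of $i$ with $|nh_i-1|>\frac14$ is $O_\P(n^2\sigma)=o_\P(\eps n)$. By \eqref{eq:L}, w.h.p.\ $X_i/\Gamma_i\in[\frac12,2]$ at all other sites. For fixed $0\le a<b$, the number of $i$ with $n\Gamma_i\in[a\eps,b\eps]$ is $(b-a+o_\P(1))\eps n$. Hence the set $K:=\{i:X_i\le\eps/n\}$ satisfies, w.h.p.,
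\[
 |K|\le3\eps n,\qquad \sum_{i\in K}X_i\ge\eps^2/40 .
\]
Condition on $M_t$ and merge the sites of $K$ into one. Apply Lemma~\ref{lem:perm} to the $m$ particles, with $P$ the image of $X$. Then $\beta=0$, and the Cauchy--Schwarz inequality on $K$ gives
\[
 \tau\le\frac{120\,n}{\eps}\sum_jx_j\|p^j-X\|_2^2\le\frac{120\,n}{\eps}\sum_jx_j\|p^j-\Gamma\|_2^2=o_\P(1).
\]
So the merged versions of $\eta_t$ and $\Mult(m,X)$ are at distance $o(1)$. In both models, the conditional probability that a site of $K$ holds two particles is at most $m^2\sum_{i\in K}X_i^2\le3\mu\eps^3\to0$. Outside this event, the merged configuration determines the rearranged one.

\step3 Now let $m>n^{1.4}$, so that $k=n$. By Lemma~\ref{lem:h} and \eqref{eq:L}, w.h.p.\ $nh_i\ge\frac12$ and $X_i\ge\Gamma_i/2$ for all $i$. Define the positive semidefinite matrix
\[
 A:=\sum_jx_ja_ja_j^\top,\qquad a_j:=(p^j-X)/\sqrt X .
\]
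We have $p^j_i-\Gamma_i=\Gamma_i(nh^j_i-L_j)/L_j$, and $L_j$ is the mean of $nh^j$ under $\Gamma$. Therefore, w.h.p.,
\[
 \operatorname{tr}A\le2\sum_jx_j\sum_i\frac{(p^j_i-\Gamma_i)^2}{\Gamma_i}
 \le3n^2\|\Gamma\|_\infty\sum_jx_j\|h^j-u\|_2^2=O_\P(n\sigma\log n)=o_\P(1).
\]
Lemma~\ref{lem:perm}, with $P=X$, $\beta=0$ and $\tau=\operatorname{tr}A$, proves the first limit in \eqref{eq:two}.

\step4 For the second limit, condition on $\mathcal H$, with $\min_inh_i\ge\frac12$. We compare the laws of $nh\gamma$ and $\Theta(\gamma):=\|\gamma\|_1X$ by a change of variables.

In the coordinates $w=\log\gamma$, the vector $X$ is the gradient of the convex function $\sum_jx_j\log\langle h^j,e^w\rangle$. The Hessian of this function is
\[
 \operatorname{diag}(\sqrt X)\bigl(I-\sqrt X\sqrt X^{\top}-A\bigr)\operatorname{diag}(\sqrt X),\qquad\text{with }A\sqrt X=0 .
\]
Where $\operatorname{tr}A<1$, its kernel consists of the constants. By convexity, $\Theta$ is injective on this open set. The principal minors of order $n-1$ of the Hessian equal $\det(I-A)\prod_iX_i$. The corresponding minors for $w\mapsto\Gamma$ equal $\prod_i\Gamma_i$. Since $\Theta$ preserves $\|\gamma\|_1$, its Jacobian is $\det(I-A)\prod_i(X_i/\Gamma_i)$.

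Write $X_i=nh_i\Gamma_ir_i$, so that $\Theta(\gamma)_i=nh_i\gamma_ir_i$. At the point $\Theta(\gamma)$, the density of $nh\gamma$ divided by the density transported by $\Theta$ from $\{\operatorname{tr}A<1\}$ is
\begin{equation}\label{eq:ratio}
 \det(I-A)\exp\Bigl\{\sum_i\bigl[\log r_i-\gamma_i(r_i-1)\bigr]\Bigr\}.
\end{equation}
It is enough to show that this tends to $1$ in probability. The determinant lies in $[1-\operatorname{tr}A,1]$. Put $\bar r:=\sum_jx_j/L_j=1+O_\P(\sqrt\sigma)$. Then
\[
 r_i-\bar r=h_i^{-1}\sum_jx_j(h^j_i-h_i)(L_j^{-1}-1),
\]
so the Cauchy--Schwarz inequality and Lemma~\ref{lem:hidden} give $\sum_i|r_i-\bar r|=O_\P(n^{3/2}\sigma)=O_\P(n^{-0.4})$. As $\max_i\gamma_i=O_\P(\log n)$, the exponent in \eqref{eq:ratio} equals
\[
 n\log\bar r-\|\gamma\|_1(\bar r-1)+o_\P(1)=O_\P(n\sigma+\sqrt{n\sigma})+o_\P(1)=o_\P(1).\qedhere
\]
\end{proof}

\subsection{The largest piles}
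Replacing $m$ by $m_\pm$ changes neither the limits in (A) nor the asymptotics of $\ell$ and $R$. By Lemma~\ref{lem:reduce}, we may therefore study $\mathsf D(m_\pm)$, and we drop the subscript. Write $\xi:=\xi^m$, $\lambda_i:=mh_i$ and $\delta_i:=\lambda_i-\rho$. Note that $\sum_i\delta_i=0$.

\begin{proof}[Proof of Proposition~\ref{prop:frozen} in case (A)]
Here $\ell$ is bounded, so Lemma~\ref{lem:h} gives $\|\delta\|_3=O_\P(1)$. Let $I:=\{i:\xi_i\ge q\}$. Its size is tight, because $\E[|I|\mid\mathcal H]\le\sum_i\lambda_i^q=O_\P(1)$. Let $N_q$ and $N_{>q}$ count the $i$ with $\xi_i=q$ and $\xi_i>q$.

\step1 Suppose that $t-\tp\to\infty$. We show that the piles outside $I$ are in equilibrium. Condition on $\mathcal H$, on $I$ and on $(\xi_i)_{i\in I}$. By tightness we may assume that $|I|$ and $\|\delta\|_3$ are bounded. The remaining variables are independent, with the conditioned laws
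\[
 \widehat P_{\lambda_i}(j)=\lambda_i^j\,g_j(\lambda_i),\qquad0\le j<q,
\]
where each $g_j$ is smooth and positive on $[0,\infty)$. By Taylor's formula,
\[
 e_i(j):=\widehat P_{\lambda_i}(j)-\widehat P_\rho(j)=\alpha_j\delta_i+\alpha'_j\delta_i^2+O(|\delta_i|^3),
\]
with $\alpha_j=O(\rho^{(j-1)_+})$ and $\alpha'_j=O(\rho^{(j-2)_+})$. Consequently,
\[
 \sum_{i\notin I}e_i(j)^2=O\bigl(1+\rho^{2(j-1)_+}\|\delta\|_2^2\bigr),\qquad
 \Bigl|\sum_{i\notin I}e_i(j)\Bigr|=O\bigl(1+\rho^{(j-2)_+}\|\delta\|_2^2\bigr).
\]
Apply Lemma~\ref{lem:perm} with $P=\widehat P_\rho$. Since $\widehat P_\rho(j)\asymp\rho^j$ and $\|\delta\|_2^2=O_\P(m^2\sigma)$,
\[
 \tau+\beta=O\Bigl(\frac1{n\rho^{q-1}}+\frac{\|\delta\|_2^2}{n\rho}+\frac{\|\delta\|_2^4}{n\rho^2}\Bigr)
 =o(1)+O_\P\bigl(m\sigma+nm^2\sigma^2\bigr).
\]
This tends to zero, because $nm^2\sigma^2\sim e^{-2(t-\tp)/3}$. So, given the piles of size at least $q$, the other rearranged piles have asymptotically their equilibrium conditional law.

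At equilibrium, w.h.p.\ no pile exceeds $q$, and the number of piles equal to $q$ converges to $\Poi(c)$. Thus
\begin{equation}\label{eq:top}
 \mathsf D(m)=\TV\bigl((N_q,N_{>q}),(\Poi(c),0)\bigr)+o(1).
\end{equation}
Without the assumption $t-\tp\to\infty$, \eqref{eq:top} still holds with $\ge$ in place of equality.

\step2 Let $N^x_q$ and $N^x_{>q}$ be the corresponding counts for independent variables $\Poi(mF^x_i(t))$. We claim that
\begin{equation}\label{eq:counts}
 \TV\bigl((N_q,N_{>q}),(\Poi(c)+N^x_q,N^x_{>q})\bigr)\to0 .
\end{equation}
Both sequences are tight, so it suffices to compare generating functions. Fix $y,y'\in(0,1]$ and put
\[
 \phi(\nu):=-\log\bigl[\P(\Poi(\nu)<q)+y\,\P(\Poi(\nu)=q)+y'\,\P(\Poi(\nu)>q)\bigr].
\]
Then $\E[y^{N_q}y'^{N_{>q}}]=\E\exp\{-\sum_i\phi(\rho\gamma_i+\delta_i\gamma_i)\}$. We have $\phi(\nu)=(1-y)\nu^q/q!+O(\nu^{q+1})$ and $|\phi'(\nu)|\le C\nu^{q-1}$. In particular, $\nu\mapsto\sum_i\phi(\nu_i)$ is Lipschitz on bounded sets of nonnegative sequences in $\ell^q$.

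By Lemma~\ref{lem:h}, we may replace $\delta\gamma$ by a rearrangement of $mF^x(t)$. Fix $\eps>0$. At the $O_\P(1)$ indices where this sequence exceeds $\eps$, the term $\rho\gamma_i$ is negligible, since $\rho\max_i\gamma_i=o_\P(1)$. Its other entries have $\ell^q$ norm $O_\P(\eps^{1-5/(2q)})$, by \eqref{eq:tight} with $\theta=5/2$. Letting $\eps\downarrow0$, we obtain
\[
 \sum_i\phi(\rho\gamma_i+\delta_i\gamma_i)=\sum_i\phi(\rho\gamma_i)+\sum_i\phi(mF^x_i(t))+o_\P(1).
\]
The first sum on the right tends to $(1-y)c$ by the law of large numbers. This proves \eqref{eq:counts}.

\step3 The likelihood ratio of $\Poi(c)+j'$ to $\Poi(c)$ is nondecreasing for each integer $j'\ge0$. Hence the distance between $(\Poi(c)+N^x_q,N^x_{>q})$ and $(\Poi(c),0)$ is
\[
 \sup_j\Bigl[\P\bigl(N^x_{>q}>0\text{ or }\Poi(c)+N^x_q\ge j\bigr)-\P(\Poi(c)\ge j)\Bigr],
\]
and this formula also holds for $c=0$. Use the coupling of Lemma~\ref{lem:frag}(ii), with the same Poisson points for $F^x$ and $F$. If no piece of $F$ holds more than $q$ points, the same is true of $F^x$, and $F^x$ has no more pieces with $q$ points than $F$ has. So the supremum is largest for a single pile.

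For a single pile and finite $s$, Lemma~\ref{lem:frag}(iii), applied to $\phi(e^{-v_*s}\,\cdot)$, shows that the counts converge in law to $(N_q(s),N_{>q}(s))$. For $s=\infty$ they tend to zero by \eqref{eq:tight}. Together with \eqref{eq:top} and \eqref{eq:counts}, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen} in case (B)]
Here $k$ and $R$ are both $n^{1-o(1)}$. Fix a small $\eps>0$. We prove that
\begin{equation}\label{eq:sandwich}
 \P\bigl(RF^x_1(t)>1+2\eps\bigr)-o(1)\le\mathsf D(m)\le\P\bigl(RF^x_1(t)>1-4\eps\bigr)+o(1).
\end{equation}
The proposition then follows from Lemma~\ref{lem:frag}(ii),(iii) on letting $\eps\downarrow0$. We use the identity $(1+1/\rho)^\ell=n$, which implies $P_\rho([y\ell,\infty))\le n^{-y}$ for $y>0$. Put $b_i:=(\delta_i)_+\gamma_i/\ell$. By Lemma~\ref{lem:h} and \eqref{eq:tight},
\begin{equation}\label{eq:b}
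 \max_ib_i=RF^x_1(t)+o_\P(1),\qquad\sum_ib_i^3=O_\P(1).
\end{equation}

\step1 Up to an event of probability $o(1)$, the inequality $RF^x_1(t)>1+2\eps$ implies $\max_i\xi_i\ge(1+\eps)\ell$, by \eqref{eq:b} and concentration of a Poisson variable with large mean. At equilibrium the latter event has probability at most $n^{-\eps}$. This gives the lower bound.

\step2 Put $z_i:=\delta_i/\sqrt{\rho(1+\rho)}$ and $J:=\{i:|z_i|>\frac12\}$. Since $|z_i|\le n|h_i-u_i|$, Lemmas~\ref{lem:hidden} and~\ref{lem:h} show that w.h.p.
\begin{equation}\label{eq:z}
 \|z\|_2^2\le n^{0.2},\qquad |J|+\sum_{i\in J}|z_i|\le n^{o(1)},\qquad\min_i\frac{1+\lambda_i}{1+\rho}\ge\frac12 .
\end{equation}
Let $\mathcal E$ be the event that $\xi_i<(1-\eps)\ell$ for all $i\in J$. We claim that $\mathsf D(m)\le\P(\mathcal E^c)+o(1)$.

Condition on $\mathcal H$. We may assume \eqref{eq:z}, and also $\P(\mathcal E\mid\mathcal H)\ge1/\log n$, as otherwise the conditional bound is trivial. Condition further on $\mathcal E$. The $\xi_i$ remain independent; write their laws as $(1+f_i)P_\rho$. For $i,l\notin J$, summing a geometric series gives
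\[
 1+\langle f_i,f_l\rangle=\sum_{j\ge0}\frac{P_{\lambda_i}(j)P_{\lambda_l}(j)}{P_\rho(j)}=\frac1{1-z_iz_l}.
\]
Thus $\sum_{i\notin J}\|f_i\|^2\le2n^{0.2}$. Since $\sum_iz_i=0$,
\[
 \Bigl\|\sum_{i\notin J}f_i\Bigr\|^2=\sum_{r\ge1}\Bigl(\sum_{i\notin J}z_i^r\Bigr)^2\le\Bigl(\sum_{i\in J}z_i\Bigr)^2+2\|z\|_2^4\le\sqrt n .
\]
For $j<(1-\eps)\ell$ we have $P_{\lambda_i}(j)/P_\rho(j)\le2(1+1/\rho)^j\le2n^{1-\eps}$. Hence $\|f_i\|^2\le2n^{1-\eps}\log n$ for $i\in J$. As $|J|\le n^{o(1)}$, Lemma~\ref{lem:perm} applies with $\tau+\beta\to0$, which proves the claim.

\step3 We can couple $\xi_i\le\xi'_i+\xi''_i$, where $\xi'_i$ and $\xi''_i$ are conditionally Poisson with means $\rho\gamma_i$ and $\ell b_i$. Given $\mathcal H$, each $\xi'_i$ has law $P_\rho$. So w.h.p.\ $\xi'_i<\eps\ell$ for all $i\in J$.

Suppose that $\max_ib_i\le1-3\eps$, and put $\hat b_i:=b_i/(1-2\eps)$. These numbers are bounded away from $1$. By Chernoff's bound, the conditional probability that some $\xi''_i$ reaches $(1-2\eps)\ell$ is at most
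\[
 \sum_i\bigl(\hat b_ie^{1-\hat b_i}\bigr)^{(1-2\eps)\ell}\le o(1)\sum_ib_i^3 .
\]
With \eqref{eq:b}, this gives the upper bound in \eqref{eq:sandwich}.
\end{proof}

\subsection{The cutoff window and the simplex}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Since $\dd$ is nonincreasing, it suffices to show that $\dd(t_*-s_n)\to1$ and $\dd(t_*+s_n)\to0$ whenever $s_n\to\infty$ with $s_n\le\log k$. We may pass to subsequences. Each profile in Theorem~\ref{thm:profile} tends to $1$ at $-\infty$ and to $0$ at $+\infty$, by Lemma~\ref{lem:frag}.

If $\tp-\tf\to\infty$, the claim follows from Theorem~\ref{thm:profile}(i),(ii). Otherwise we may assume that $t_*=\tf+O(1)$, which forces $m\ge n^{0.52}$. Along a further subsequence, either $\ell\to\infty$, or $\ell$ is bounded and the conditions on $\rho$ in (A) hold. In the second case $T(m)=\tf+O(1)$. The first assertion of Proposition~\ref{prop:frozen}, with $s$ arbitrarily negative, gives $\dd(t_*-s_n)\to1$. The second, with $s=\infty$, gives $\dd(t_*+s_n)\to0$.
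\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
Let $\dd_\infty(t):=\sup_x\TV(M_tx,\Gamma)$, and write $\dd_m$ for $\dd$. Sampling $m$ particles shows that $\dd_m(t,me_1)\le\dd_\infty(t)$. Conversely, $\Mult(m,M_tx)$ is the KMP process at time $t$ started from $\Mult(m,x)$. After division by $m$ it converges in law to $M_tx$. Lower semicontinuity of total variation therefore gives $\dd_\infty(t)\le\liminf_m\dd_m(t)$.

At $t=T(n/\log n)+s$, choose $m\ge n^2$ with $\dd_m(t)\ge\dd_\infty(t)-1/n$. Then $m/\ell\sim n/\log n$, and case (B) of Proposition~\ref{prop:frozen} applies.
\end{proof}

\appendix
\section{Proofs of the preliminary results}\label{sec:app}

\subsection{Hidden temperatures and the uniform fragmentation}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Write $\Gamma_0=\gamma(0)/\|\gamma(0)\|_1$ with i.i.d.\ standard exponential $\gamma_i(0)$. Put $\gamma(s):=M_s\gamma(0)$ and
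\[
 H_s(i,j):=M_s(i,j)\,\gamma_j(0)/\gamma_i(s).
\]
Then $H_0$ is the identity. Condition on the clocks. At a ring of $\{i,l\}$, rows $i$ and $l$ of $H$ are both replaced by their average with weights proportional to $\gamma_i$ and $\gamma_l$. The new values of $\gamma_i$ and $\gamma_l$ depend only on $U$ and $\gamma_i+\gamma_l$. The ratio of two i.i.d.\ exponential variables is independent of their sum. By induction, $\gamma:=\gamma(t)$ is therefore i.i.d.\ exponential and independent of $H_t$.

Let $h^j$ be the $j$th column of $H_t$, normalized to have sum one. Then $p^j$ is proportional to $h^j\Gamma$, as claimed. From $\E\Gamma_i\Gamma_l=(1+\mathbf 1_{i=l})/(n(n+1))$ we get
\[
 \E[(L_j-1)^2\mid\mathcal H]=\tfrac n{n+1}\|h^j-u\|_2^2,\qquad
 \E[L_j(p^j-\Gamma)\mid\mathcal H]=\tfrac n{n+1}(h^j-u).
\]
In particular $\E[L_j^2\mid\mathcal H]\le2$. The Cauchy--Schwarz inequality gives $\E\|h^j-u\|_2^2\le8\,\E\|p^j-\Gamma\|_2^2$, and we conclude by \eqref{eq:l2}.
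\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frag}(i),(ii)]
For (i) we use the function $(1+y)e^{-y}$, which underlies the Bobylev--Krook--Wu solution of the Boltzmann equation~\cite{KW}. Put $y_i(s):=ye^{s/6}F_i(s)$ and consider $\prod_i(1+y_i)e^{-y_i}\in[0,1]$. Since $\E U(1-U)=1/6$, splits increase this product at the mean relative rate $\frac16\sum_iy_i^2/(1+y_i)$. The factor $e^{s/6}$ decreases it at the same relative rate. So it is a bounded martingale. As $v_*>1/6$, we have $e^{s/6}F_1(s)\le e^{s/6}S_{\theta_*}(s)^{1/\theta_*}\to0$ almost surely, and the product converges to $e^{-y^2W/2}$. This gives the Laplace transform. It shows that $\E W=1$, and $L^1$ convergence follows from Scheff\'e's lemma.

For (ii), represent the pieces as subintervals of $[0,1]$. Take a unit Poisson process of points $(s,y,r)\in\mathbb R_+\times[0,1]\times\mathbb R_+$. At time $s$, cut at $y$ if the interval containing $y$ has length at most $1/r$. Each interval is then cut at rate one, at a uniform point. A finer partition accepts every cut that a coarser one accepts, so it remains finer.
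\end{proof}

\subsection{Comparison with the fragmentation}
Following pieces of mass in a mean-field exchange model is an idea from \cite{CDSZ,CQS}. Here we follow only the pieces that stay near the largest one, and control all the others in $\ell^3$.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\step1 Call a piece of $F^x$ \emph{live} if it and each of its ancestors had, at its own birth time $s$, mass greater than $k^{-1/6}e^{-v_*s}$. Call it \emph{dropped} if it is not live and is either an initial piece or the child of a live piece. The number $N_s$ of live pieces at time $s$ satisfies
\[
 N_s\le k^{\theta_*/6}e^{\kappa_*s}S^x_{\theta_*}(s).
\]
Since $3v_*>1/2$, a piece of mass $w$ dropped at time $s_w$ satisfies $e^{s_w/2}w^3\le k^{-(3-\theta_*)/6}e^{\kappa_*s_w}w^{\theta_*}$. Distinct dropped pieces have disjoint sets of descendants. The martingale property thus gives $\E\sum_{\mathrm{dropped}}e^{\kappa_*s_w}w^{\theta_*}\le1$, and
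\begin{equation}\label{eq:dropped}
 \E\sum_{\mathrm{dropped}}e^{s_w/2}w^3\le k^{-0.097}.
\end{equation}
As $\kappa(3)=1/2$, it follows that for every $s$,
\begin{equation}\label{eq:nonlive}
 \E\sum_{i\text{ not live}}F^x_i(s)^3\le k^{-0.097}e^{-s/2}.
\end{equation}

We couple $F^x$ with the dynamics by keeping the live pieces on distinct sites, starting with $x_j$ on site $j$. When a pair holding exactly one live piece rings, that piece splits according to $U$, and its live children take the corresponding sites. Each live piece also splits at an additional independent rate $(N_s-1)/(n-1)$, so its total rate is one. The coupling \emph{fails} at such an additional split, or when a pair holding two live pieces rings. Pieces that are not live, and all pieces after failure, evolve independently of the dynamics.

Let $\varsigma$ be the first time at which the coupling fails, or one of the nonnegative supermartingales $e^{\kappa_*s}S^x_{\theta_*}(s)$, $e^{s/3}S^x_2(s)$, $e^{s/3}\|Y_s\|_2^2$ exceeds $\log k$. The failure rate is $O(N_s^2/n)$. Since $\theta_*<3$ and $k\le n$,
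\[
 \P(\varsigma\le t)\le4/\log k+O\bigl(k^{\theta_*/3}(\log k)^3/n\bigr)\to0 .
\]

\step2 Let $B_s\in\mathbb R^n$ be the vector of live masses. Define $D_s$ as follows. It starts from $Y_0-B_0$ and undergoes the same linear updates as $Y$. In addition, each mass dropped at a ring is added at its site. Before failure, $D_s=Y_s-B_s$.

Put $\eps:=1/\log k$. For $w\ge0$ we have $|y+w|^3\le(1+\eps)|y|^3+C\eps^{-2}w^3$. Also $\E[U^3+(1-U)^3]=1/2$. Apart from the terms $C\eps^{-2}w^3$, the drift of $\|D_s\|_3^3$ is therefore at most
\[
 \frac1{n-1}\sum_{i<l}\Bigl[\frac{1+\eps}2\bigl(|D_i|+|D_l|\bigr)^3-|D_i|^3-|D_l|^3\Bigr]
 \le-\frac{1-\eps}2\|D\|_3^3+\frac Cn\|D\|_2^2\|D\|_1 .
\]
Before $\varsigma$ we have $\|D_s\|_2\le2\sqrt{\log k}\,e^{-s/6}$. Since $\|D\|_1\le\sqrt n\|D\|_2$, the last term is then at most $C(\log k)^{3/2}n^{-1/2}e^{-s/2}$. Using \eqref{eq:dropped} and $\E\|\Gamma_0\|_3^3\le6n^{-2}$, we get, for every stopping time $S\le t\wedge\varsigma$,
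\[
 \E\bigl[e^{(1-\eps)S/2}\|D_S\|_3^3\bigr]\le C(\log k)^3k^{-0.097}.
\]
As $\eps t\le7$, Markov's inequality at a first passage time shows that w.h.p.
\begin{equation}\label{eq:dust}
 \|Y_s-B_s\|_3^3\le k^{-0.09}e^{-s/2}\qquad\text{for all }s\le t .
\end{equation}
By \eqref{eq:sigma}, $k^3e^{-t/2}\le k^{0.0875}$. The first assertion follows from \eqref{eq:nonlive} and \eqref{eq:dust}.

\step3 Let $Q_s:=e^{g_ns}\|Y_s\|_2^2$ be the martingale in \eqref{eq:l2}, and note that $(g_n-\frac13)t\to0$. A ring of $\{i,l\}$ changes $\|Y\|_2^2$ by at most $C(Y_i^2+Y_l^2)$. So the predictable quadratic variation of $Q$ grows at rate at most
\[
 Ce^{2s/3}\|Y_s\|_4^4\le C\bigl(e^{s/2}\|Y_s\|_3^3\bigr)^{4/3}.
\]
By Doob's inequality, $\|B_s\|_3\le S^x_{\theta_*}(s)^{1/\theta_*}=O_\P(1)e^{-v_*s}$ uniformly in $s$. With \eqref{eq:dust}, this gives, for fixed $s_0$,
\[
 \langle Q\rangle_t-\langle Q\rangle_{s_0}\le O_\P(1)\,e^{-4(v_*-1/6)s_0}+o_\P(1).
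\]
By Lenglart's inequality, $Q_t-Q_{s_0}\to0$ in probability as $n\to\infty$ and then $s_0\to\infty$.

At time $s_0$, \eqref{eq:nonlive} and \eqref{eq:dust} give
\[
 \bigl|\|Y_{s_0}\|_2^2-S^x_2(s_0)\bigr|\le3\dist_3\bigl(Y_{s_0},F^x(s_0)\bigr)=o_\P(1).
\]
Finally, $\E|e^{s_0/3}S^x_2(s_0)-W_x|\le\E|e^{s_0/3}S_2(s_0)-W|$, which tends to zero by Lemma~\ref{lem:frag}(i). This proves the second assertion.
\end{proof}

\subsection{Symmetrization and permanents}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
For two laws invariant under permutations of the sites, rearrangement preserves total variation distance. It thus suffices to show that $P_t(\eta,\cdot)$ is within $o(1)$ of its symmetrization.

\step1 Let $m\le n/4$. Given $\eta$ and a permutation of it, there is a third permutation of it whose support is disjoint from both supports. So it suffices to compare $\eta$ with its image under a product of disjoint transpositions $(j\,j')$, where $j$ ranges over the occupied sites and each $j'$ is empty.

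Run the process from $\eta$. Define a second process by applying to it those transpositions whose two sites have not yet been empty at the same time. Discarding a transposition at such a time does not change the configuration. By symmetry and the strong Markov property, the second process is also a KMP process.

For $V:=\eta_j+\eta_{j'}$, the drift is $(2m-nV)/(2(n-1))$, which is at most $-V/4$ when $V\ge1$. So $V$ stays positive until time $t$ with probability at most $\eta_je^{-t/4}$. The two processes therefore differ at time $t$ with probability at most $me^{-t/4}\to0$.

\step2 Let $m>n/4$, so that $t\ge5\log n$ eventually. At each ring toss a fair coin, and let $\Pi$ be the product of the transpositions whose coins show heads. The law of an update is unchanged if its two sites are swapped. Hence $\eta_t\circ\Pi$ has the same law as $\eta_t$. Given the clocks, $\Pi$ is independent of $\eta_t$. It remains to show that its conditional law $\nu$ is close to uniform.

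We use the method of Diaconis and Shahshahani~\cite{DS}. In the irreducible representation $\lambda$, of dimension $d_\lambda$, the Fourier transform of $\nu$ is a product of $\Poi(nt/2)$ independent orthogonal projections. Each has mean $\frac12(1+r_\lambda)I$, where $r_\lambda$ is the character ratio of a transposition. Plancherel's formula gives
\[
 \E\chi^2(\nu\,|\,\mathrm{unif})=\sum_{\lambda\ne(n)}d_\lambda^2\,e^{-nt(1-r_\lambda)/4}.
\]
By \cite{DS},
\[
 r_\lambda=\frac{\sum_i\lambda_i(\lambda_i-2i+1)}{n(n-1)},\qquad\sum_{\lambda:\lambda_1=n-j}d_\lambda^2\le\binom nj^2j!\le n^{2j}\wedge2^nn^j .
\]
For $\lambda_1=n-j$, the first formula implies $n(1-r_\lambda)\ge j\vee2j(1-j/n)$. The expectation is thus at most $\sum_{1\le j\le n/10}n^{-j/4}+\sum_{j>n/10}2^nn^{-j/4}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
Let $\mathsf G_{il}:=1+\langle f_i,f_l\rangle$. Expanding the square of the density gives $1+\chi^2=\operatorname{per}(\mathsf G)/N!$. Let $(g_i)$ be a circularly symmetric complex Gaussian vector with covariance $\mathsf G$, and let $a_1\ge a_2\ge\cdots$ be the eigenvalues of $\mathsf G/N$. By Wick's formula and the inequality between arithmetic and geometric means,
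\[
 \operatorname{per}(\mathsf G)=\E\prod_i|g_i|^2\le\E\Bigl(\frac1N\sum_i|g_i|^2\Bigr)^N=N!\sum_{j_1+j_2+\cdots=N}\ \prod_ra_r^{j_r}.
\]
The nonzero $a_r$ are also the nonzero eigenvalues of $N^{-1}\sum_i(1+f_i)\otimes(1+f_i)$ on $L^2(P)$. Testing on constants gives $a_1\ge1$. The trace is $1+\tau$, so $\sum_{r\ge2}a_r\le\tau$.

Put $\bar f:=N^{-1}\sum_if_i$. On a unit vector $y+g$, with $y$ constant and $g$ centered, the quadratic form is at most
\[
 y^2+2y\langle\bar f,g\rangle+\tau\|g\|^2\le1+\|\bar f\|^2/(1-\tau).
\]
Since $N\|\bar f\|^2=\beta$, we conclude that
\[
 1+\chi^2\le a_1^N\prod_{r\ge2}(1-a_r)^{-1}\le e^{\beta/(1-\tau)}(1-\tau)^{-1}.\qedhere
\]
\end{proof}

\end{document}
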